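\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}^{d-1}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\PI}{{\varPi}}
\newcommand{\vhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}

\title{Sharp stability for the exterior optimal transport problem}
\author{Claude}
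\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $f\in L^1(\R^d,[0,1])$, let $\Ups_k(f)$ be the least cost of transporting $f$ into the free space $1-f$, when a displacement of length $t$ costs $k(t)$. Balls are known to maximise $\Ups_k$ at fixed mass. We prove a sharp quantitative form of this fact in every dimension $d\ge2$, for every non-decreasing $k$, and for lengths measured by the gauge of any convex body $K$. Every exterior plan of $K$ can be matched by an exterior plan of $f$ whose displacements are shorter, in the stochastic order, by the factor $1-c_d\A(f)$. Here $\A$ is a weighted asymmetry which controls the square of the Fraenkel asymmetry, and $c_d$ depends only on $d$. For non-degenerate Lipschitz costs the deficit is comparable to $\A(f)$. We also obtain the strong form of the quantitative Wulff inequality, with the sharp exponent, for every surface tension.
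\medskip

\noindent\textbf{Keywords and phrases.} Optimal transport, dual problem, quantitative stability, Wulff inequality.
\medskip

\noindent\textbf{2020 Mathematics Subject Classification.} 49Q22, 49Q20, 52A40.
\end{abstract}

\maketitle

\section{Introduction}

Among sets of given volume, balls are the most expensive to transport into their own complement. This was proved by Candau-Tilh, Goldman and Merlet~\cite{CGM} and, independently for the costs $|y-x|^p$ with $p>1$, by Burchard, Carazzato and Topaloglu~\cite{BCT}. The present paper measures how much is lost by a set, or a density, which is not a ball. Our main result is a sharp stability inequality in every dimension $d\ge2$, with a constant which does not depend on the cost.
\medskip

Let $d\ge2$, let $K\subset\R^d$ be a compact convex set with $0$ in its interior, and let $\|x\|:=\inf\{t>0:x\in tK\}$ be its gauge. We do not assume that $K=-K$. A \emph{cost} is any non-decreasing function $k:\R_+\to\R_+$. Following~\cite{CGM}, for $f\in L^1(\R^d,[0,1])$ we set
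\[
\PI_f:=\{\gamma\in\mathcal M_+(\R^d\times\R^d):\gamma_x=f,\ \gamma_y\le1-f\},\qquad
\Ups_k(f):=\inf_{\gamma\in\PI_f}\int k(\|y-x\|)\,d\gamma,
\]
where $\gamma_x,\gamma_y$ are the marginals of $\gamma$. Sets are identified with their characteristic functions. The class of costs is invariant under dilations, so there is no loss in assuming from now on that
\[
|K|=\int f=1.
\]
We measure the distance from $f$ to the translates of $K$ by the Fraenkel asymmetry $\alpha(f):=\inf_z\|f-\chi_{z+K}\|_{L^1}$ and by the weighted asymmetry
\[
\A(f):=\inf_{z\in\R^d}\int|f-\chi_{z+K}|\,\min\{1,\dist(x,z+\partial K)\}\,dx,
\]
where $\dist$ refers to the norm with unit ball $K-K$. There holds $\alpha(f)^2\le C_d\,\A(f)$, see~\eqref{L1}. The converse is false, since $\A$ is linear in the mass lying far from $K$.

\subsection{Main results}\hfill

Our first result compares $f$ with $K$ for all costs at once.

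\begin{theorem}\label{thm_main}
For every $d\ge2$ there exists $c_d\in(0,1/20]$, depending only on $d$, with the following property. Let $K$ and $f$ be as above and set $\lambda:=1-c_d\A(f)$. For every $\gamma^0\in\PI_K$ there exists $\gamma\in\PI_f$ such that
\[
\int k(\|y-x\|)\,d\gamma\le\int k(\lambda\|y-x\|)\,d\gamma^0\qquad\text{for every cost }k.
\]
In particular, $\Ups_k(f)\le\Ups_{k(\lambda\,\cdot)}(K)$ for every cost $k$.
\end{theorem}

For instance, let $\mathcal W_p(f)$ be the infimum over $\gamma\in\PI_f$ of the $L^p(\gamma)$ (quasi-)norm of $\|y-x\|$. Then
\[
\mathcal W_p(f)\le\big(1-c_d\A(f)\big)\,\mathcal W_p(K)\qquad\text{for every }0<p\le\infty.
\]
The theorem is false for $d=1$, see Remark~\ref{rem_1d}. Our second result describes the deficit $\delta_k(f):=\Ups_k(K)-\Ups_k(f)$ of a given cost, and shows that Theorem~\ref{thm_main} is sharp.

\begin{theorem}\label{thm_deficit}
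Let $d\ge2$ and let $k$ be a cost.
\begin{enumerate}[(i)]
\item If $k$ is not constant on $(0,1)$, there exist $c,c'>0$, depending only on $d$ and $k$, such that for every $f$,
\[
\delta_k(f)\ge c\,\A(f)\ge c'\alpha(f)^2.
\]
In particular the translates of $K$ are the only maximisers of $\Ups_k$. If $k$ is constant on $(0,1)$, every set of volume $1$ is a maximiser.
\item If $k$ is Lipschitz continuous on $[0,2]$, there exists $C=C(K,k)$ such that $\delta_k(f)\le C\A(f)$ for every $f$.
\item If $K$ is a Euclidean ball centred at $0$, there exist $C=C(d,k)$ and sets $E_\eps$ of volume $1$ such that $0<\alpha(E_\eps)\to0$ as $\eps\to0$ and $\delta_k(E_\eps)\le C\alpha(E_\eps)^2$.
\end{enumerate}
\end{theorem}

Thus for $k(t)=t^p$ with $p\ge1$ the deficit is comparable to $\A(f)$, for all $f$ and not only for those close to $K$. For the Euclidean norm the exponent $2$ is optimal for every cost as in (i). For costs which are not Lipschitz we do not claim a matching upper bound for every $f$, and we have not tried to optimise $c_d$.
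\medskip

The proofs use an isoperimetric estimate which is of independent interest. Let $\|\nu\|_*:=\max_{z\in K}z\cdot\nu$ and $P_K(E):=\int_{\partial^*E}\|\nu_E\|_*\,d\HH$, so that $P_K(K)=d$.

\begin{theorem}\label{thm_wulff}
There exists $C=C(K)$ such that every set $E$ of finite perimeter with $|E|=1$ satisfies
\[
\inf_{z\in\R^d}\int_{\partial^*E}\Big(\|\nu_E\|_*-\nu_E\cdot\frac{x-z}{\|x-z\|}\Big)\,d\HH\le C\,(P_K(E)-d).
\]
\end{theorem}

Let us outline the proof of Theorem~\ref{thm_main}. By duality, we have to bound $\int f\vhi-\int(1-f)u$ when $\vhi(x)-u(y)\le k(\|y-x\|)$. This constraint says that a superlevel set $A$ of $\vhi$ and a suitable superlevel set $U$ of $u$ satisfy $A+tK\subset U$. The method of~\cite{CGM} is to replace each level set by the ball of the same volume, which preserves these inclusions by the Brunn--Minkowski inequality. A stable version of that inequality improves on this for asymmetric level sets. However, only the few level sets of volume close to $1$ are forced to resemble $f$, and all the others could be balls.

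We therefore replace $A$ by a dilate of $K$ with a \emph{random} radius $\RR(A)$, subject to $\EE\,\RR(A)^d=|A|$. For $d\ge2$, randomness creates room. Indeed, if $\EE\,\RR^d=\vr^d$ and $\RR$ is not constant, then adding $t$ to $\RR$ increases $\vr$ by less than $t$, and the relative gain is of the order of $\Var\RR$. The price is an error when $\RR(A)$ crosses the value $1$, and it is paid by the difference between $A$ and $f$. We construct $\RR$ so that every set is either asymmetric enough or has a radius of variance at least $c\A(f)$. The delicate point is to pass from one regime to the other without destroying the inclusions (Proposition~\ref{prop_X}).

\subsection{Motivation}\hfill

The functional $\Ups_k$ is the repulsive term in a model for bilayer membranes~\cite{PR,BCL}, where it competes with the perimeter. The sharp stability of balls for the perimeter is known~\cite{FuMP,FiMP}, and it is natural to ask for its counterpart for $\Ups_k$. In~\cite[Theorem 1.3]{CGM}, balls are shown to be the only maximisers for the Euclidean norm and for $k$ continuous, increasing, coercive and vanishing at $0$. No rate is given there. The only quantitative result we know of is in~\cite{BCT}: for $d=1$ and $k(t)=t^p$ with $p>1$, the deficit controls $\alpha(f)^2$.
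\medskip

Theorem~\ref{thm_wulff} is due to Fusco and Julin~\cite{FJ} when $K$ is a ball. Neumayer~\cite{Neu} proved it for elliptic surface tensions and for polygons, and DeMason~\cite{DeM} for polytopes in higher dimension. For general $K$, Neumayer obtained the inequality with the left-hand side raised to the power $2d/(d+1)$ and a dimensional constant, and conjectured that the power $1$ is the right one. Theorem~\ref{thm_wulff} confirms this exponent.

Our proof follows the transport argument of Gromov and of Figalli, Maggi and Pratelli~\cite{FiMP}, including their way of deriving a trace inequality from a small deficit. The difference is that we apply the trace inequality to the truncated \emph{square} of the displacement. We then pass to parallel sets by the coarea formula, as Carlen and Maggi do in~\cite{CM}. For the Fraenkel asymmetry, the resulting stability of the Brunn--Minkowski inequality is known, see~\cite{FMM} for balls and~\cite{FHT} in general, but we need the weighted form.

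\subsection{Organization of the article}\hfill

Section~\ref{sec_prelim} contains the notation and some elementary facts. Section~\ref{sec_wulff} deals with the Wulff and Brunn--Minkowski deficits and contains the proof of Theorem~\ref{thm_wulff}. The random radius is constructed in Section~\ref{sec_radius}. Theorems~\ref{thm_main} and~\ref{thm_deficit} are proved in Section~\ref{sec_proofs}.

\section{Notation and preliminary results}\label{sec_prelim}

\subsection{Notation}\hfill

Unless otherwise stated, $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ refer to such constants. We write $a_+:=\max(a,0)$ and $s_*:=2^{1/d}$, and $B_r$ is the open Euclidean ball of radius $r$ centred at $0$. We use the Brunn--Minkowski and Wulff inequalities in the forms
\[
|A+tK|^{1/d}\ge|A|^{1/d}+t\quad(A\ne\emptyset\text{ compact}),\qquad P_K(E)\ge d|E|^{1-1/d}.
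\]
By John's lemma, a translation and a volume-preserving linear map bring $K$ into a position where
\begin{equation}\label{John}
B_{1/C}\subset K\subset B_C.
\end{equation}
We assume~\eqref{John} in Subsection~\ref{sub_centres} and in Sections~\ref{sec_wulff} and~\ref{sec_radius}, except in Theorem~\ref{thm_wulff} and Proposition~\ref{prop_R}, whose proofs explain how it is removed.

\subsection{Optimal transport theory}\hfill

Let $\mu,\nu$ be finite positive measures on compact sets $S,Z$ with $\mu(S)\le\nu(Z)$, and let $\mathsf c\in C(S\times Z)$. Then
\begin{equation}\label{duality}
\min_{\gamma_x=\mu,\ \gamma_y\le\nu}\int\mathsf c\,d\gamma=\max\Big\{\int\vhi\,d\mu-\int u\,d\nu\Big\},
\end{equation}
the maximum being over $\vhi\in C(S)$ and $u\in C(Z,\R_+)$ with $\vhi(x)-u(y)\le\mathsf c(x,y)$. This is the usual Kantorovitch duality~\cite[Chapter 1]{San}, after adding to $S$ an isolated point with mass $\nu(Z)-\mu(S)$ and zero cost, as in~\cite{CMc}, and normalising $\vhi$ to vanish there.
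\medskip

A \emph{radial pair} is a pair $(\xi,\zeta)$ of random variables such that for $t\ge0$,
\[
\PP(\xi>t)=H_1(t):=(1-t)_+^d,\qquad\PP(\zeta>t)=H_2(t):=(2-(1+t)^d)_+.
\]
Equivalently, $r:=1-\xi$ and $s:=1+\zeta$ have the laws $d(r^d)$ on $(0,1)$ and $d(s^d)$ on $(1,s_*)$. We freely enlarge probability spaces. Recall that if the tail function of a real random variable $\xi$ dominates that of a law $\mu$, there exists $\xi'\le\xi$ with law $\mu$.

\begin{lemma}\label{lem_radial}
If $(x,y)$ has law $\gamma^0\in\PI_K$, there exists a radial pair with $\xi+\zeta\le\|y-x\|$. Moreover, for every cost, $\Ups_k(K)$ is the infimum of $\EE\,k(\xi+\zeta)$ over radial pairs.
\end{lemma}

\begin{proof}
The variable $1-\|x\|$ has tail $H_1$. Since $\gamma^0_y\le1-\chi_K$, the tail of $\|y\|-1$ is at least $H_2$. The sum of these variables is at most $\|y-x\|$, which gives the first claim. Conversely, given a radial pair, let $p$ be uniform in $K$ and independent of it. Then $x:=(1-\xi)p/\|p\|$ and $y:=(1+\zeta)p/\|p\|$ define a plan in $\PI_K$ with $\|y-x\|=\xi+\zeta$.
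\end{proof}

\subsection{Asymmetry and centres}\label{sub_centres}\hfill

Let $\mathcal G$ be the set of $g\in L^1(\R^d,[0,1])$ whose radius $\vr_g:=(\int g)^{1/d}$ lies in $[1/2,2]$. For $g\in\mathcal G$ and $z\in\R^d$, let $K_{g,z}:=z+\vr_gK$ and let $h_{g,z}(x)$ be the truncation of $\|x-z\|-\vr_g$ to $[-1/4,1/4]$. We set
\[
\Lambda_z(g):=\int(g-\chi_{K_{g,z}})\,h_{g,z}=\int|g-\chi_{K_{g,z}}|\,|h_{g,z}|,\qquad\Lambda(g):=\inf_z\Lambda_z(g).
\]
By~\eqref{John}, $\Lambda(f)\lesssim\A(f)\lesssim\Lambda(f)$. Since $|\{|h_{g,z}|<\tau\}|\lesssim\tau$ for $\tau\le1/4$, we have $\|g-\chi_{K_{g,z}}\|_{L^1}\le C\tau+\Lambda_z(g)/\tau$. Optimising in $\tau$ gives
\begin{equation}\label{L1}
\|g-\chi_{K_{g,z}}\|_{L^1}^2\lesssim\Lambda_z(g)\lesssim1.
\end{equation}
As $\alpha$ and $\A$ are unchanged by the normalisation~\eqref{John}, this proves $\alpha^2\lesssim\A$ for every $K$. Moreover,
\begin{equation}\label{LambdaLip}
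|\Lambda(g)-\Lambda(g')|\lesssim\|g-g'\|_{L^1},\qquad\Lambda_{z'}(g)\lesssim\Lambda_z(g)+|z-z'|^2.
\end{equation}
The first bound follows from $|h_{g,z}-h_{g',z}|\le|\vr_g-\vr_{g'}|\lesssim\|g-g'\|_{L^1}$. For the second, use~\eqref{L1} and note that the three quantities $|h_{g,z}-h_{g,z'}|$, $|K_{g,z}\triangle K_{g,z'}|$ and $\sup_{K_{g,z}\triangle K_{g,z'}}|h_{g,z'}|$ are $O(|z-z'|)$.
\medskip

As a centre of $g$ we use a variant of the geometric median. Set
\[
b:=\int_K\frac{x}{|x|}\,dx,\qquad\Gamma(x):=\frac{x}{|x|}-b,\qquad\Gamma_g(z):=\int g(x)\Gamma(x-z)\,dx.
\]
By homogeneity, $\int w(\|x\|)\Gamma(x)\,dx=0$ whenever $w(\|\cdot\|)$ is integrable. The field $-\Gamma_g$ is the gradient of $F_g(z):=\int g(x)(|x-z|-|x|+b\cdot z)\,dx$. This function is strictly convex because $d\ge2$, and coercive because $|b|<1$. Hence $\Gamma_g$ has a unique zero $z_g$, which commutes with translations. We write $h_g:=h_{g,z_g}$.

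\begin{lemma}\label{lem_centre}
There exist $c_0,\eps_0>0$, depending only on $d$, such that the following holds. Call $g\in\mathcal G$ \emph{round} if $\Lambda(g)\le\eps_0$. If $g$ is round, then $\Lambda_{z_g}(g)\lesssim\Lambda(g)$, and every $g'\in\mathcal G$ with $\|g-g'\|_{L^1}\le c_0$ satisfies
\[
|z_{g'}-z_g|\lesssim|\Gamma_{g'}(z_g)|\le2\|g-g'\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We first claim that for $c_0$ small and every $g\in\mathcal G$,
\begin{equation}\label{median}
\|g-\chi_{K_{g,z}}\|_{L^1}\le3c_0\quad\Longrightarrow\quad|z_g-z|\lesssim|\Gamma_g(z)|\le2\|g-\chi_{K_{g,z}}\|_{L^1}.
\end{equation}
The last inequality holds since $|\Gamma|\le2$ and $\int_{\vr K}\Gamma=0$. For a unit vector $e$,
\[
\partial_e^2F_g(z')=\int g(x)\,\frac{|x-z'|^2-(e\cdot(x-z'))^2}{|x-z'|^3}\,dx.
\]
At least half of $z+K/2$ lies at distance at least $c$ from the line $z'+\R e$. If $3c_0\le2^{-d-2}$, this part carries a $g$-mass at least $2^{-d-2}$. Thus $\nabla^2F_g\ge cI$ on $z+B_1$, with $c$ independent of $c_0$. This gives~\eqref{median} as soon as $6c_0<c$.

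Let $g$ be round, with $\eps_0$ small. If $\Lambda_z(g)\le2\eps_0$, then~\eqref{L1} and~\eqref{median} give $|z_g-z|^2\lesssim\Lambda_z(g)$. By~\eqref{LambdaLip} we get $\Lambda_{z_g}(g)\lesssim\Lambda(g)$. Decreasing $\eps_0$, we also have $\|g-\chi_{K_{g,z_g}}\|_{L^1}\le c_0$. Then~\eqref{median} applies to $g'$ with $z=z_g$, and $\Gamma_g(z_g)=0$ gives the last bound.
\end{proof}

\section{Study of the Wulff and Brunn--Minkowski deficits}\label{sec_wulff}

\subsection{The Wulff deficit}\hfill

\begin{proposition}\label{prop_wulff}
Every set $E$ of finite perimeter with $|E|=1$ satisfies
\[
\inf_z\Big\{\Lambda_z(E)+\big|(z+\tfrac34K)\setminus E\big|^{1-1/d}\Big\}\lesssim P_K(E)-d.
\]
\end{proposition}

\begin{proof}
The left-hand side is continuous under $L^1$ convergence. By the standard approximation of sets of finite perimeter and Reshetnyak's continuity theorem~\cite{Mag}, we may assume that $E$ is open, bounded and smooth. We fix $\delta>P_K(E)-d$ and bound the left-hand side by $C\delta$. As it is bounded, we may assume that $\delta$ is small. Set $\omega(t):=\min(t,t^2)$.

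\step{Step 1. A smooth transport map.}
Let $E':=E+B_\eps$, with $\eps$ so small that $P_K(E)-d+\log|E'|\le\delta$. By the theorems of Brenier and McCann~\cite[Theorems 2.12 and 4.8]{Vil}, there is a convex function $\phi$ on $\R^d$, with $\nabla\phi\in K$ a.e., whose Alexandrov Hessian has determinant $1/|E'|$ a.e.\ in $E'$. Let $T$ be the convolution of $\nabla\phi$ with a mollifier supported in $B_\eps$. It is smooth and takes values in $K$. The distributional Hessian of $\phi$ dominates the Alexandrov Hessian, and $\det^{1/d}$ is monotone and concave on non-negative symmetric matrices. Hence $\nabla T$ is symmetric and positive on $E$, with $\det\nabla T\ge1/|E'|$. Denoting its eigenvalues by $\lambda_i$, we get on $E$
\[
\Div T-d=\sum_i(\lambda_i-1-\log\lambda_i)+\log\det\nabla T\ge c\,\omega(|\nabla T-I|)-\log|E'|.
\]
Since $T\cdot\nu\le\|T\|\,\|\nu\|_*$, the divergence theorem yields
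\begin{equation}\label{gromov}
\int_E\omega(|\nabla T-I|)+\int_{\partial E}(1-\|T\|)\,d\HH\lesssim\delta.
\end{equation}

\step{Step 2. A trace inequality.}
Let $w:\R^d\to[0,1]$ be Lipschitz, with $|E\cap\{w>0\}|\le1/2$. We claim that
\begin{equation}\label{trace}
\int_{\partial E}w\,d\HH+\int_Ew\lesssim\delta+\int_E|\nabla w|.
\end{equation}
For a.e.\ $\tau\in(0,1)$, the set $F:=E\cap\{w>\tau\}$ satisfies
\[
P_K(F)+P_K(E\setminus F)\le d+\delta+C\HH(E\cap\{w=\tau\}).
\]
As $|F|\le1/2$, the Wulff inequality gives
\[
P_K(E\setminus F)\ge d(1-|F|)\ge d-2^{-1/d}d|F|^{1-1/d}\ge d-2^{-1/d}P_K(F).
\]
Therefore
\[
\HH(\partial E\cap\{w>\tau\})+|F|\lesssim P_K(F)\lesssim\delta+\HH(E\cap\{w=\tau\}).
\]
Integrating in $\tau$ proves~\eqref{trace}.

\step{Step 3. The boundary of $E$ is close to $\partial K$.}
Translating $E$ and $T$ together, we may assume that each component of $v(x):=T(x)-x$ has median $0$ on $E$. We apply~\eqref{trace} to $w:=\min\{(\pm v_i)_+^2,1\}$. Distinguishing the cases $|\nabla v|\le1$ and $|\nabla v|>1$, we have for any $\eta\in(0,1)$
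\[
|\nabla w|\le2\sqrt w\,|\nabla v|\le\eta w+\frac2\eta\,\omega(|\nabla v|).
\]
For $\eta$ small the first term is absorbed by the left-hand side of~\eqref{trace}. Summing over $i$ and the two signs, and using~\eqref{gromov}, we obtain
\[
\int_{\partial E}\min(|v|^2,1)\,d\HH+\int_E\min(|v|^2,1)\lesssim\delta.
\]
Let $h:=h_{E,0}$. We have $|h|\le C|v|+1-\|T\|$ everywhere, and $0\le h\le C|v|$ outside $K$. Using~\eqref{gromov} again,
\begin{equation}\label{hsquare}
\int_{\partial E}h^2\,d\HH+\int_{E\setminus K}h^2\lesssim\delta.
\end{equation}

\step{Step 4. Conclusion.}
By~\eqref{hsquare}, $|K\setminus E|=|E\setminus K|\lesssim\tau+\delta/\tau^2$ for $\tau\le1/4$. So $E$ fills more than half of $\frac34K$ when $\delta$ is small. Also by~\eqref{hsquare}, $\HH(\partial E\cap\frac34K)\lesssim\delta$. The relative isoperimetric inequality in $\frac34K$, whose constant is controlled by~\eqref{John}, and~\eqref{hsquare} then give
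\begin{equation}\label{farparts}
|\tfrac34K\setminus E|^{1-1/d}+|E\setminus\tfrac54K|\lesssim\delta.
\end{equation}
Let $a(s):=s^{-d}\int_1^s(\tau-1)\tau^{d-1}d\tau$ on $[3/4,5/4]$. Extend $a$ continuously, by a constant for $s<3/4$ and by a multiple of $s^{-d}$ for $s>5/4$. The Lipschitz field $V(x):=a(\|x\|)x$ vanishes on $\partial K$ and satisfies $|V|\lesssim h^2$. Its divergence is bounded and equals $h$ on $\frac54K\setminus\frac34K$. Hence
\[
\Lambda_0(E)\le\int(\chi_E-\chi_K)\Div V+C|\tfrac34K\setminus E|+C|E\setminus\tfrac54K|.
\]
The integral equals $\int_{\partial E}V\cdot\nu_E\,d\HH$, so $\Lambda_0(E)\lesssim\delta$ by~\eqref{hsquare} and~\eqref{farparts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_wulff}]
Every $K$ satisfies~\eqref{John} with a constant depending on $K$. So Proposition~\ref{prop_wulff} holds for every $K$, with such a constant. We have $\Div(x/\|x\|)=(d-1)/\|x\|$ and $(d-1)\int_Kdx/\|x\|=d$. Thus, for $z=0$, the integral in the theorem equals
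\[
P_K(E)-d+(d-1)\int(\chi_K-\chi_E)\Big(\frac1{\|x\|}-1\Big)dx.
\]
The last integral is at most $C\Lambda_0(E)+\int_{\frac34K\setminus E}dx/\|x\|\le C\Lambda_0(E)+C|\frac34K\setminus E|^{1-1/d}$. It remains to translate $E$ and apply Proposition~\ref{prop_wulff}.
\end{proof}

\subsection{Parallel sets}\hfill

Let $\mathcal S$ be the class of compact sets which belong to $\mathcal G$. An \emph{enlargement} is a triple $(A,U,t)$ with $A,U\in\mathcal S$, $t\ge0$ and $A+tK\subset U$. Its \emph{slack} is
\[
\sigma:=\vr_U-\vr_A-t\ \ge0.
\]
Given an enlargement and a point $z$, we define
\[
\Theta(x):=x+\frac{t\,(x-z)}{\max\{\|x-z\|,1/4\}},\qquad N:=U\setminus\Theta(A).
\]
The map $\Theta$ is a bi-Lipschitz bijection of $\R^d$, with $\Theta(A)\subset U$ and $\Theta(K_{A,z})=z+(\vr_A+t)K$. Its Jacobian $J$ equals $(1+t/\|x-z\|)^{d-1}$ where $\|x-z\|>1/4$, and $(1+4t)^d$ elsewhere. Setting $J_0:=(1+t/\vr_A)^{d-1}$ and treating these two regions separately, we see that
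\begin{equation}\label{Theta}
|J-J_0|\lesssim t\,|h_{A,z}|,\qquad|h_{U,z}\circ\Theta-h_{A,z}|\le\sigma.
\end{equation}

\begin{lemma}\label{lem_slack}
There exists $t_0=t_0(d)\in(0,1)$ such that every enlargement with $t\le t_0$ satisfies
\begin{equation}\label{slack1}
t\Lambda(A)+t\Lambda(U)+|\Lambda(U)-\Lambda(A)|\lesssim\sigma.
\end{equation}
If moreover $A$ is round, $\sigma\le t_0$ and $\Theta$ is built with $z=z_A$, then
\begin{equation}\label{slack2}
|N|+|z_U-z_A|+\sup|h_U\circ\Theta-h_A|\lesssim\sigma.
\end{equation}
\end{lemma}

\begin{proof}~

\step{Step 1. Variation of $\Lambda$.}
Fix $z$ and set $g:=\chi_A-\chi_{K_{A,z}}$. Since $\int g=0$, we have by~\eqref{Theta}
\begin{equation}\label{N}
|N|=\vr_U^d-(\vr_A+t)^d-\int g\,(J-J_0)\lesssim\sigma+t\Lambda_z(A).
\end{equation}
The functions $\chi_U-\chi_{K_{U,z}}$ and $g\circ\Theta^{-1}$ differ by at most $|N|+C\sigma$ in $L^1$. Changing variables and using~\eqref{Theta} and $J=1+O(t)$, we get
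\[
\Lambda_z(U)=\int g\,(h_{U,z}\circ\Theta)J+O(|N|+\sigma)=\Lambda_z(A)+O(\sigma+t\Lambda_z(A)).
\]
Choosing $t_0$ small and taking infima in $z$ gives
\begin{equation}\label{varLambda}
|\Lambda(U)-\Lambda(A)|\lesssim\sigma+t\Lambda(A),\qquad\Lambda(U)\ge\tfrac12\Lambda(A)-C\sigma.
\end{equation}

\step{Step 2. Proof of~\eqref{slack1}.}
For $0\le s\le t$, the set $A_s:=A+sK$ is the sublevel set $\{w\le s\}$ of the Lipschitz function $w(y):=\min_{x\in A}\|y-x\|$, which satisfies $\|\nabla w\|_*\le1$. By the coarea formula, $\frac{d}{ds}|A_s|\ge P_K(A_s)$ for a.e.\ $s$. After rescaling, Proposition~\ref{prop_wulff} therefore gives $\frac d{ds}\vr_{A_s}\ge1+c\Lambda(A_s)$. The function $s\mapsto\vr_{A_s}$ is monotone, and the slack of $(A,A_s,s)$ is at most $\sigma$ by the Brunn--Minkowski inequality. Applying~\eqref{varLambda} to this enlargement, we obtain
\[
\sigma\gtrsim\int_0^t\Lambda(A_s)\,ds\ge t\big(\tfrac12\Lambda(A)-C\sigma\big).
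\]
Thus $t\Lambda(A)\lesssim\sigma$, and~\eqref{slack1} follows from~\eqref{varLambda}.

\step{Step 3. Proof of~\eqref{slack2}.}
Assume that $z=z_A=0$. By Lemma~\ref{lem_centre} and~\eqref{slack1}, $t\Lambda_0(A)\lesssim\sigma$, so $|N|\lesssim\sigma$ by~\eqref{N}. We have $\Gamma\circ\Theta=\Gamma$ and $\int_A\Gamma=0$, and $J$ is a function of $\|x\|$. Hence
\[
\Gamma_U(0)=\int_N\Gamma+\int_AJ\,\Gamma=\int_N\Gamma+\int g\,(J-J_0)\Gamma=O(\sigma).
\]
For $t_0$ small, $|U\setminus A|\le C(t+\sigma)\le c_0$, and Lemma~\ref{lem_centre} gives $|z_U|\lesssim\sigma$. The remaining bound follows from~\eqref{Theta}.
\end{proof}

\section{Existence of an expanding random radius}\label{sec_radius}

In this section $f$ is fixed. For a compact set $A$ we write
\[
D^+:=\int_A(1-f),\qquad D^-:=\int_{A^c}f,\qquad D:=D^++D^-=\|\chi_A-f\|_{L^1}.
\]
Note that $|A|-1=D^+-D^-$.

\subsection{Construction of the fluctuation}\hfill

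\begin{proposition}\label{prop_X}
There exist a probability space and random variables $X(A)$, $A\in\mathcal S$, invariant under translations of $A$, such that $|X(A)|\le1$, $\EE X(A)=0$ and:
\begin{enumerate}[(i)]
\item for every enlargement with $t\le t_0$, $X(U)\ge X(A)-C\sigma$ everywhere;
\item $\EE\,(\pm X(A)-CD)_+\le CD^\pm$;
\item $\Lambda(f)\lesssim\EE X(A)^2+\Lambda(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}~

\step{Step 1. Reduction to round sets.}
Let $\kappa(A):=(1-2\Lambda(A)/\eps_0)_+$. It is enough to define, for round $A\in\mathcal S$, translation invariant random variables $Y(A)$ with $|Y|\le1/2$ and such that:
\begin{enumerate}[(i$'$)]
\item for every enlargement between round sets with $t,\sigma\le t_0$, we have $Y(U)\ge Y(A)-C\sigma$ everywhere and $\EE Y(U)\le\EE Y(A)+C\sigma$;
\item if $\kappa(A)>0$, then $\EE\,(\pm Y(A)-CD)_+\le CD^\pm$;
\item $\Lambda(f)\lesssim\Var Y(A)+\Lambda(A)$.
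\end{enumerate}
Indeed, set $X:=\kappa\,(Y-\EE Y)$ on round sets and $X:=0$ on the others. Property (i) is trivial if $\sigma\ge c$ or if $\kappa(A)=\kappa(U)=0$. In the remaining case,~\eqref{slack1} shows that both sets are round and that $|\kappa(U)-\kappa(A)|\lesssim\sigma$, so (i) follows from (i$'$). Next, (ii$'$) implies $|\EE Y|\lesssim D$, and hence (ii). Finally, either $\kappa(A)\ge1/2$ and (iii) follows from (iii$'$), or $\Lambda(A)\ge\eps_0/4\gtrsim\Lambda(f)$.

If $f$ is not round, we take $Y=\pm1/2$ with equal probabilities, the same variable for all $A$. Only (ii$'$) needs a comment: if $\kappa(A)>0$, then $D\gtrsim1$ by~\eqref{LambdaLip}, so the left-hand side vanishes for $C$ large. From now on $f$ is round. We set $a:=\|f-\chi_{z_f+K}\|_{L^1}$ and assume that $a>0$, since otherwise $Y=0$ works.

\step{Step 2. Definition of $Y$.}
We split the difference between $f$ and $z_f+K$ according to its signed distance from the boundary. By~\eqref{L1} we can fix $c_1\in(0,1)$ with $c_1a^2\le\Lambda_{z_f}(f)/2$. Let
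\[
I:=\{\pm2^{-j}:j\ge2,\ 2^{-j}\ge c_1a\},\quad S_\ell:=\{\tfrac12<h_f/\ell\le1\},\quad\mu_\ell:=\int_{S_\ell}|f-\chi_{z_f+K}|.
\]
The sets $S_\ell$, $\ell\in I$, are disjoint and $|h_f|<c_1a$ outside their union. Therefore
\begin{equation}\label{mu}
\sum_{\ell\in I}|\ell|\mu_\ell\ge\frac{\Lambda(f)}2,\qquad\sum_{\ell\in I}\frac{\mu_\ell}{|\ell|}\le\frac1{c_1}.
\end{equation}
The corresponding part of a round set $A$ is measured through a window which widens with a parameter $s\in[0,1]$. Set
\[
\phi(v,s):=\Big(\frac38+\frac s8-\Big|v-\frac34\Big|\Big)_+,\qquad w_\ell(A):=\vr_A^{1-d}e^{L\ell\vr_A},
\]
where $L=L(d)$ is fixed in Step 3. With $A^\ell:=A$ if $\ell>0$ and $A^\ell:=A^c$ if $\ell<0$, we define
\[
M_\ell(A,s):=w_\ell(A)\int_{A^\ell}\phi(h_A/\ell,s)\,dx.
\]
This is non-decreasing in $s$. The integrand vanishes outside $Z_\ell(A):=\{\frac14\le h_A/\ell\le\frac54\}$, and each point belongs to at most three of these sets. Since $A^\ell\cap Z_\ell(A)\subset A\triangle K_{A,z_A}$, Lemma~\ref{lem_centre} gives
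\begin{equation}\label{sumM}
\sum_{\ell\in I}|\ell|\,M_\ell(A,1)\lesssim\Lambda(A).
\end{equation}
Fix $c_2=c_2(d)\in(0,1]$ such that $w_\ell(A)\ge16c_2$ for all $\ell$ and $A$. The probability space consists of the pairs $(\ell,m)$ with $\ell\in I$ and $0<m<c_2\mu_\ell$, endowed with the measure $c_1\,dm/(2|\ell|)$, and of one extra point carrying the remaining mass. By~\eqref{mu} this mass is at least $1/2$. We let $Y(A):=0$ at the extra point and
\[
Y(A)(\ell,m):=-\ell\,\big|\{s\in[0,1]:M_\ell(A,s)<m\}\big|.
\]
By Fubini's theorem, the contribution of the index $\ell$ to $\EE|Y(A)|$ is
\begin{equation}\label{defE}
E_\ell(A):=\frac{c_1}2\int_0^1\big(c_2\mu_\ell-M_\ell(A,s)\big)_+\,ds,
\end{equation}
and $\EE Y(A)=-\sum_\ell\sgn(\ell)E_\ell(A)$.

\step{Step 3. Proof of (i$'$).}
Let $\Theta$, $J$ and $N$ be associated with the enlargement and with $z=z_A$. We introduce
\[
\widetilde M_\ell(s):=w_\ell(U)\int_{\Theta(A^\ell)}\phi(h_U/\ell,s)=w_\ell(A)\int_{A^\ell}e^q\,\phi(h_U\circ\Theta/\ell,s),
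\]
where $e^q:=Jw_\ell(U)/w_\ell(A)$. We have the disjoint unions $U=\Theta(A)\cup N$ and $\Theta(A^c)=U^c\cup N$. Hence
\begin{equation}\label{MU}
0\le\sgn(\ell)\big(M_\ell(U,s)-\widetilde M_\ell(s)\big)\lesssim n_\ell:=|N\cap Z_\ell(U)|.
\end{equation}
Next we compare $\widetilde M_\ell$ with $M_\ell(A,\cdot)$. By~\eqref{Theta},
\[
q=\log\frac J{J_0}+(d-1)\log\frac{\vr_A+t}{\vr_U}+L\ell(t+\sigma)=L\ell t+O\big(t|h_A|+(1+L)\sigma\big).
\]
By~\eqref{slack2}, $|h_A|\le\frac54|\ell|+C\sigma$ on $Z_\ell(A)\cup\Theta^{-1}(Z_\ell(U))$, and no other point contributes to the integrals. We may thus fix $L=L(d)$ so large that on this set
\begin{equation}\label{q}
-C\sigma\le\sgn(\ell)\,q\le C\sigma+C|\ell|t.
\end{equation}
Let $\theta:=C_1\sigma/|\ell|$ and $0\le s\le1-\theta$. If $|v-v'|\le C\sigma/|\ell|$ and $\phi(v,s)>0$, then $\phi(v',s+\theta)\ge\phi(v,s)+(C_1/8-C)\sigma/|\ell|$. Since $\phi$, $|\ell|$ and $\sigma$ are at most $1$, we can fix $C_1$ so large that
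\[
\phi(v',s+\theta)\ge e^{C\sigma}\phi(v,s)\qquad\text{whenever }|v-v'|\le C\sigma/|\ell|.
\]
By~\eqref{slack2}, this applies to $h_A/\ell$ and $h_U\circ\Theta/\ell$, in either order. With~\eqref{q} we obtain
\begin{align*}
M_\ell(A,s)&\le\widetilde M_\ell(s+\theta),&e^{-C|\ell|t}\widetilde M_\ell(s)&\le M_\ell(A,s+\theta)&&\text{if }\ell>0,\\
\widetilde M_\ell(s)&\le M_\ell(A,s+\theta),&e^{-C|\ell|t}M_\ell(A,s)&\le\widetilde M_\ell(s+\theta)&&\text{if }\ell<0.
\end{align*}
Set $(V,W):=(A,U)$ if $\ell>0$ and $(V,W):=(U,A)$ if $\ell<0$. Combining these bounds with~\eqref{MU}, we find in both cases, for $0\le s\le1-\theta$,
\begin{equation}\label{twosides}
M_\ell(V,s)\le M_\ell(W,s+\theta),\qquad M_\ell(W,s)\le M_\ell(V,s+\theta)+e_\ell,
\end{equation}
where $e_\ell:=Cn_\ell+Ct|\ell|M_\ell(W,1)$. By~\eqref{sumM} and Lemma~\ref{lem_slack},
\[
\sum_\ell e_\ell\lesssim|N|+t\Lambda(A)+t\Lambda(U)\lesssim\sigma.
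\]
The first inequality in~\eqref{twosides} implies
\[
|\{s\in[0,1]:M_\ell(W,s)<m\}|\le|\{s\in[0,1]:M_\ell(V,s)<m\}|+\theta,
\]
which is also trivially true if $\theta>1$. For either sign of $\ell$, this reads $Y(U)\ge Y(A)-C_1\sigma$. In the same way, the second inequality in~\eqref{twosides} implies $E_\ell(V)\le E_\ell(W)+e_\ell+\theta\mu_\ell$. Summing and using~\eqref{mu},
\[
\EE Y(U)-\EE Y(A)\le\sum_\ell e_\ell+C_1\sigma\sum_\ell\frac{\mu_\ell}{|\ell|}\lesssim\sigma.
\]

\step{Step 4. Proof of (ii$'$).}
We may assume that $D\le c_0$, since otherwise the left-hand side vanishes for $C$ large. By Lemma~\ref{lem_centre}, $|z_A-z_f|+|\vr_A-1|\lesssim D$, so that $|h_A-h_f|\le C_2D$. The indices with $|\ell|<16C_2D$ give $|Y(A)|\le16C_2D$. For the other indices, $\phi(h_A/\ell,s)\ge1/16$ on $S_\ell$, and thus $M_\ell(A,s)\ge c_2|A^\ell\cap S_\ell|$. Now
\[
\mu_\ell-|A^\ell\cap S_\ell|\le\int_{S_\ell\setminus A}f\quad\text{if }\ell>0,\qquad\mu_\ell-|A^\ell\cap S_\ell|\le\int_{S_\ell\cap A}(1-f)\quad\text{if }\ell<0.
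\]
By~\eqref{defE}, the sum of $E_\ell(A)$ over these indices is at most $D^-$ for $\ell>0$, and at most $D^+$ for $\ell<0$. Since $Y\le0$ for $\ell>0$ and $Y\ge0$ for $\ell<0$, this proves (ii$'$).

\step{Step 5. Proof of (iii$'$).}
As $\PP(Y\ne0)\le1/2$, the Cauchy--Schwarz inequality gives $\Var Y\ge\frac12\EE Y^2$. Moreover $|Y(A)|=|\ell|$ as soon as $m>M_\ell(A,1)$. By~\eqref{mu} and~\eqref{sumM},
\[
\EE Y(A)^2\ge\frac{c_1}2\sum_\ell|\ell|\big(c_2\mu_\ell-M_\ell(A,1)\big)\ge c\Lambda(f)-C\Lambda(A).\qedhere
\]
\end{proof}

\subsection{The random radius}\hfill

\begin{proposition}\label{prop_R}
There exists $c_d\in(0,1/20]$ such that the following holds for every $K$ and $f$, with $\lambda:=1-c_d\A(f)$. On some probability space one can associate with every compact set $A$ a random variable $\RR(A)\ge0$ such that:
\begin{enumerate}[(i)]
\item $\EE\min\{1,\RR(A)^d\}\ge\int_Af$ and $\EE\,(\RR(A)^d-1)_+\le\int_A(1-f)$;
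\item if $A,U$ are compact, $0<r<1<s<s_*$ and $A+\lambda(s-r)K\subset U$, then $\RR(A)>r$ implies $\RR(U)>s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The statement is invariant under volume-preserving linear maps. The variables which we construct are invariant under translations of $A$, and $\A(f)$ is invariant under translations of $K$. So translating $K$ affects neither (i) nor (ii), and we may assume~\eqref{John}.

\step{Step 1. Definition on $\mathcal S$ and proof of (i).}
Let $\eta=\eta(d)\le1/20$ be small. For $A\in\mathcal S$ we set
\[
\RR(A):=y_A+\eta X(A),
\]
where $y_A\in[\vr_A-\eta,\vr_A]$ is the number such that $\EE\,\RR(A)^d=|A|$. It exists by Jensen's inequality and continuity. By Proposition~\ref{prop_X}~(ii), $\vr_A-y_A\lesssim\eta\,\EE|X(A)|\lesssim\eta D$. Hence, for $\eta$ small,
\[
\pm\big(\RR(A)^d-|A|\big)\le\tfrac14D+C\eta\,(\pm X(A)-CD)_+.
\]
Choose the sign such that $D^\pm\le D^\mp$. Then $\pm(|A|-1)+\frac14D=\frac54D^\pm-\frac34D^\mp\le\frac12D^\pm$. Using Proposition~\ref{prop_X}~(ii) again, we get for $\eta$ small
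\[
\EE\big(\pm(\RR(A)^d-1)\big)_+\le\tfrac12D^\pm+C\eta D^\pm\le D^\pm.
\]
Since $\EE(\RR(A)^d-1)=D^+-D^-$, the inequality between the two extreme terms holds for the other sign as well. These two inequalities are (i).

\step{Step 2. Expansion.}
We claim that for $c_d$ small and $\beta:=4c_d\A(f)$, every enlargement satisfies
\begin{equation}\label{expansion}
\RR(U)\ge\RR(A)+(1+\beta)t\qquad\text{everywhere}.
\end{equation}
Inserting the sets $A+(jt/n)K$, $0<j<n$, we may assume that $t\le t_0$. The variable $X(U)-X(A)$ has mean zero and is bounded from below by $-C\sigma$. Thus
\[
\EE|X(U)-X(A)|\lesssim\sigma.
\]
Let $G:=(\RR(U)/\vr_U)^{d-1}$. We have $\EE[G\,\RR(U)]=\vr_U$, and $\EE[G\,\RR(A)]\le\vr_A$ by H\"older's inequality. As $G\lesssim1$, we deduce
\[
t+\sigma\le\EE\big[G\,(\RR(U)-\RR(A))\big]\le(y_U-y_A)\,\EE G+C\eta\sigma.
\]
The variable $(\RR(U)/\vr_U)^d$ is bounded, has mean $1$, and its variance is at least $c\eta^2\EE X(U)^2$. Since $d\ge2$, the function $v\mapsto v^{1-1/d}$ is uniformly concave on bounded intervals. Hence $\EE G\le1-c\eta^2\EE X(U)^2$. Fixing $\eta$ small enough and using Proposition~\ref{prop_X}~(i), we obtain
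\[
\RR(U)-\RR(A)\ge y_U-y_A-C\eta\sigma\ge t\big(1+c\eta^2\EE X(U)^2\big)+\frac\sigma2.
\]
Finally, $\sigma\gtrsim t\Lambda(U)$ by~\eqref{slack1}, and $\EE X(U)^2+\Lambda(U)\gtrsim\A(f)$ by Proposition~\ref{prop_X}~(iii). This proves~\eqref{expansion}.

\step{Step 3. The other compact sets.}
Write $\vr_A:=|A|^{1/d}$ for any compact $A$. If $\vr_A=0$ or $\vr_A>2$, we set $\RR(A):=\vr_A$, and (i) is clear.

Assume that $0<\vr_A<1/2$. The function $t\mapsto|A+tK|$ is continuous, because $A$ is compact and the positive level sets of $y\mapsto\min_{x\in A}\|y-x\|$ have no point of density one. Let $t_A>0$ be such that $\widehat A:=A+t_AK$ has radius $1/2$, and set $\RR(A):=(\RR(\widehat A)-t_A)_+$. Then $\RR(A)\le\RR(\widehat A)\le3/5$. By the Minkowski and Brunn--Minkowski inequalities, $(\EE\,\RR(A)^d)^{1/d}\ge1/2-t_A\ge\vr_A$. So (i) holds in this case too.

\step{Step 4. Proof of (ii).}
As $\A(f)\le2$, we have $\beta\le2/5$ and $\lambda=1-\beta/4\ge9/10$. Let $t:=\lambda(s-r)$ and consider a point of the probability space where $\RR(A)>r$. Then $|A|>0$. We may assume that $\vr_U\le2$, since otherwise $\RR(U)>2>s$. If $A\in\mathcal S$, we set $\widehat A:=A$ and $t_A:=0$. Otherwise $\vr_A<1/2$ and
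\[
t_A<\tfrac35-r\le\tfrac35(1-r)\le\tfrac23t.
\]
In both cases $(\widehat A,U,t-t_A)$ is an enlargement, and~\eqref{expansion} gives
\[
\RR(U)>r+t_A+(1+\beta)(t-t_A)\ge r+(1+\beta/3)(1-\beta/4)(s-r)\ge s.\qedhere
\]
\end{proof}

\section{Almost maximisers are close to translates of $K$}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\lambda$ and $\RR$ be given by Proposition~\ref{prop_R}. Let $(\xi,\zeta)$ be the radial pair associated with $\gamma^0$ by Lemma~\ref{lem_radial}, and let $\pi$ be the law of $(r,s)=(1-\xi,1+\zeta)$. It suffices to find $\gamma\in\PI_f$ such that for every cost $k$,
\begin{equation}\label{goal}
\int k(\|y-x\|)\,d\gamma\le I(k):=\int k(\lambda(s-r))\,d\pi.
\end{equation}

\step{Step 1. Bound on the dual problem.}
Let $k$ be a continuous cost, let $S$ be a closed ball and let $Z:=S+2K$. Consider $\vhi\in C(S)$ and $u\in C(Z,\R_+)$ with $\vhi(x)-u(y)\le k(\|y-x\|)$. We claim that
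\begin{equation}\label{dualbound}
\int_Sf\vhi-\int_Z(1-f)u\le I(k).
\end{equation}
Fix $\tau>0$. For $j\ge1$, consider the compact sets $A_j:=\{\vhi\ge j\tau\}$ and $U_j:=\{u\ge j\tau\}$. Only finitely many of them are not empty. Define the random functions
\[
\Phi(r):=\tau\,\#\{j\ge1:\RR(A_j)>r\},\qquad\Psi(s):=\tau\,\#\{j\ge1:\RR(U_j)>s\}.
\]
By Proposition~\ref{prop_R}~(i),
\begin{align*}
\int_Sf\vhi&\le\tau+\tau\sum_j\int_{A_j}f\le\tau+\EE\int_0^1\Phi(r)\,d(r^d),\\
\int_Z(1-f)u&\ge\tau\sum_j\int_{U_j}(1-f)\ge\EE\int_1^{s_*}\Psi(s)\,d(s^d).
\end{align*}
Let $0<r<1<s<s_*$, $t:=\lambda(s-r)\le2$ and $i:=\lceil k(t)/\tau\rceil$. The constraint on $(\vhi,u)$ gives $A_j+tK\subset U_{j-i}$ for $j>i$. By Proposition~\ref{prop_R}~(ii),
\[
\Phi(r)-\Psi(s)\le i\tau\le k(\lambda(s-r))+\tau.
\]
Integrating against $\pi$, taking expectations and letting $\tau\to0$, we get~\eqref{dualbound}.

\step{Step 2. There holds $\Ups_k(f)\le I(k)$ for continuous $k$.}
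As $|Z|\ge2$, we may apply~\eqref{duality}. By Step 1, there is a plan of cost at most $I(k)$ whose marginals are $f\chi_S$ and some $g\le1-f$. Partition $\R^d$ into cubes $Q$ of volume $2$. In each of them,
\[
\int_Q(1-f-g)\ge1-\int_Sf=\int_{S^c}f.
\]
So the remaining mass $f\chi_{Q\setminus S}$ can be sent into $1-f-g$ without leaving $Q$. The additional cost is at most $C(K,k)\int_{S^c}f$, which vanishes as $S$ increases to $\R^d$.

\step{Step 3. One plan for all costs.}
Let $\PI'$ be the set of plans in $\PI_f$ concentrated on $\{\|y-x\|\le2\}$. It is convex and compact for the narrow topology. Given a continuous cost $k$, apply Step 2 to $k_n(t):=k(t)+n(t-2)_+$, noting that $I(k_n)=I(k)$. Almost optimal plans for $k_n$ form a tight sequence. By lower semi-continuity, any limit point belongs to $\PI'$ and satisfies~\eqref{goal} for this $k$.

The function $(\gamma,k)\mapsto\int k(\|y-x\|)\,d\gamma-I(k)$ is affine and continuous in each variable, for $\gamma\in\PI'$ and $k$ in the convex cone of continuous costs on $[0,2]$. The minimax theorem~\cite{Sion} thus provides $\gamma\in\PI'$ which satisfies~\eqref{goal} for all continuous costs. By bounded convergence,~\eqref{goal} extends to the characteristic functions of half-lines, and by the layer-cake formula to all costs.
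\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_deficit}]~

\step{Step 1. Proof of (i).}
Let $0<\eta\le1/2$ and $\theta:=\eta(1-\lambda)\le1/2$. For $i\in\{1,2\}$ we have $-H_i'\ge2H_i$ where $H_i>0$. Thus for $t\ge\eta$,
\[
H_i(t/\lambda)\le e^{-2\theta}H_i(t)\le(1-\theta)H_i(t).
\]
Consequently, $H_i(t/\lambda)\le(1-\theta)H_i(t)+\theta\chi_{\{t<\eta\}}$ for all $t\ge0$. Take any radial pair and replace it by $(\eta,\eta)$ on an independent event of probability $\theta$. By the last inequality, the new pair dominates $(\lambda\xi',\lambda\zeta')$ for some radial pair $(\xi',\zeta')$. Lemma~\ref{lem_radial} then gives
\[
\Ups_{k(\lambda\,\cdot)}(K)\le(1-\theta)\Ups_k(K)+\theta k(2\eta).
\]
Together with Theorem~\ref{thm_main}, this yields
\[
\delta_k(f)\ge c_d\,\A(f)\sup_{0<\eta\le1/2}\eta\,\big(\Ups_k(K)-k(2\eta)\big).
\]
By Lemma~\ref{lem_radial}, $\Ups_k(K)$ does not depend on $K$. If $k$ is not constant on $(0,1)$, then $\Ups_k(K)\ge\EE\,k(\xi)>k(0^+)$, and the supremum is positive.

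If $k$ is constant on $(0,1)$, we use the radial pair given by $s=(1+r^d)^{1/d}$. It satisfies $0<s-r<1$, so $\Ups_k(f)\le\Ups_k(K)\le k(0^+)$ for every $f$. On the other hand, an exterior plan of a set $E$ gives no mass to the diagonal, so $\Ups_k(E)\ge k(0^+)$.

\step{Step 2. Proof of (ii).}
The function $\bar k(t):=k(\min(t_+,2))$ is non-decreasing and Lipschitz on $\R$, say with constant $L$. By Lemma~\ref{lem_radial} and Kantorovitch duality, there exist $\Phi_0\in C([0,1])$ and $\Psi_0\in C([1,s_*])$ such that
\[
\Phi_0(r)-\Psi_0(s)\le\bar k(s-r),\qquad\int_0^1\Phi_0\,d(r^d)-\int_1^{s_*}\Psi_0\,d(s^d)=\Ups_k(K).
\]
For $r,s\ge0$ we set
\[
\Psi(s):=\max_{0\le r'\le1}\big\{\Phi_0(r')-\bar k(\min(s,s_*)-r')\big\},\qquad\Phi(r):=\inf_{s'\ge0}\big\{\Psi(s')+\bar k(s'-r)\big\}.
\]
Adding the same constant to $\Phi_0$ and $\Psi_0$, we may assume that $\Psi(s_*)=0$. Then $\Psi\ge0$, since $\Psi$ is non-increasing. Both functions are $L$-Lipschitz and constant on $[s_*,\infty)$. Moreover $\Phi\ge\Phi_0$ on $[0,1]$, $\Psi\le\Psi_0$ on $[1,s_*]$, and $\Phi(\|x\|)-\Psi(\|y\|)\le k(\|y-x\|)$. Integrating against any plan of $\PI_f$, we get
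\[
\Ups_k(f)\ge\int f\,\Phi(\|x\|)-\int(1-f)\Psi(\|x\|)\ge\Ups_k(K)+\int(f-\chi_K)(\Phi+\Psi)(\|x\|).
\]
Since $\int(f-\chi_K)=0$, we may subtract $(\Phi+\Psi)(1)$ in the last integral. Hence
\[
\delta_k(f)\le2L\int|f-\chi_K|\min\big\{1,\big|\|x\|-1\big|\big\}\,dx,
\]
and we conclude by optimising over the translates of $f$.

\step{Step 3. Proof of (iii).}
Let $\Sigma$ be the segment centred at $0$ and parallel to $e_1$ whose length is such that
\[
V(\tau):=|\tau K+\eps\Sigma|=\tau^d+d\eps\tau^{d-1}.
\]
Uniformly on $[0,2]$, we have $V(\tau)=(\tau+\eps)^d+O(\eps^2)$ and $V'(\tau)=d(\tau+\eps)^{d-1}+O(\eps^2)$. Define $\tau_1,\tau_2$ by $V(\tau_i)=i$, so that $\tau_i=i^{1/d}-\eps+O(\eps^2)$, and let $E_\eps:=\tau_1K+\eps\Sigma$.

Both $K$ and $E_\eps$ are convex and symmetric, so by the Brunn--Minkowski inequality $|E_\eps\cap(z+K)|$ is maximal at $z=0$. If $R$ is the Euclidean radius of $K$, every $x\in E_\eps\setminus\{0\}$ satisfies $|x|\le\tau_1R+C\eps|x_1|/|x|$. Thus, in a sector $\{|x_1|\le c|x|\}$, the set $E_\eps$ misses a layer of $K$ of thickness $c\eps$. It follows that $\eps\lesssim\alpha(E_\eps)\lesssim\eps$.

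Let $w(x):=\min_{p\in\eps\Sigma}\|x-p\|$ and let $(x,y)$ have law $\gamma\in\PI_{E_\eps}$. Then
\[
\|y-x\|\ge(\tau_1-w(x))+(w(y)-\tau_1).
\]
The first term has density $V'(\tau_1-t)$ on $(0,\tau_1)$. The second one stochastically dominates the law of density $V'(\tau_1+t)$ on $(0,\tau_2-\tau_1)$. Since $d\ge2$, these two laws are within $O(\eps^2)$, in total variation, of the laws with tails $H_1$ and $H_2$. So there is a radial pair with $\xi+\zeta\le\|y-x\|$ outside an event of probability $O(\eps^2)$. As $\xi+\zeta\le2$, Lemma~\ref{lem_radial} gives $\Ups_k(E_\eps)\ge\Ups_k(K)-Ck(2)\eps^2$.
\end{proof}

\begin{remark}\label{rem_1d}
The assumption $d\ge2$ cannot be removed from Theorem~\ref{thm_main}. Up to scaling, take $K=[-1,1]$, $k=\chi_{(1/2,\infty)}$ and $E=[-1,3/4]\cup[1,5/4]$. The interval $[-1/2,3/4]\subset E$ has length $5/4$, and the part of $E^c$ within distance $1/2$ of it has length $1/4$. Hence $\Ups_k(E)\ge1$. On the other hand, for $1/2\le\lambda<1$, translating outwards the two end segments of $K$ of length $1/(2\lambda)$ by their own length shows that $\Ups_{k(\lambda\,\cdot)}(K)\le2-1/\lambda<1$.
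\end{remark}

\end{document}
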